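\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[4]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\lessapprox}

\begin{document}

\title[Spreading rates for non-cooperative systems]{Acceleration thresholds and spreading rates for non-cooperative systems with nonlocal diffusion and free boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study systems with nonlocal diffusion and free boundaries on the line which have no comparison principle. For cooperative monostable systems, Du and Ni proved that the front accelerates exactly when a kernel in the boundary condition has infinite first moment. We first extend this threshold, and the orders of acceleration, to a general class of non-cooperative systems whose environment recovers in the absence of the invader. Our main results show that the Kermack--McKendrick epidemic, in which susceptibles are not renewed, obeys a different law. If the kernels of the susceptibles and the infectives decay like $|x|^{-1-a}$ and $|x|^{-1-b}$, then a spreading front accelerates if and only if $a+b<1$. We determine its growth exponent for all $0<a<1$ and $0<b<2$. The exponent is $1/(a+b)$ when $a+2b\le2$, and $(a+2b)/(a^2+2ab+2b)$ otherwise, so heavy tails can make the spreading sublinear. When $a+2b<2$ we also find the exact leading constant, which comes from the Riesz equilibrium measure of an interval.

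\bigskip
\noindent{\bf MSC2020 subject classifications:} 35R35, 35R09, 35K57, 92D30.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{The equations and assumptions}
This paper is concerned with the rate at which the range $\Omega(t)=(g(t),h(t))$ expands in the system
\begin{equation}\label{sys}
\begin{cases}
\partial_tu_i=\cL_iu_i+f_i(u,v), & x\in\Omega(t),\ 1\le i\le m,\\
\partial_tv_j=\widetilde\cL_jv_j+G_j(u,v), & x\in\R,\ 1\le j\le n,\\
u_i=0, & x\notin\Omega(t),\\
h'=\sum_i\mu_i\int_{\Omega(t)}K_i(h-x)u_i\,dx,\\
g'=-\sum_i\mu_i\int_{\Omega(t)}K_i(x-g)u_i\,dx.
\end{cases}
\end{equation}
Here $u$ is the invading population and $v$ is its environment; $n=0$ is allowed. To a rate $d\ge0$ and a kernel $J$, carrying any index, we associate
\[
\cL w:=d\,(J*w-w),\qquad K(x):=\int_x^\infty J(y)\,dy .
\]
Every kernel in this paper satisfies
\begin{itemize}
\item[$\mathbf{(J)}$] $J$ is continuous, bounded, even and nonnegative, $J(0)>0$ and $\int_\R J=1$.
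\end{itemize}
We assume that $\mu_i\ge0$, $\sum_i\mu_i>0$, and $d_i>0$ whenever $\mu_i>0$. Initially $\Omega(0)=(-h_0,h_0)$, the data are continuous, and each $u_i$ is positive in $\Omega(0)$. We write $\ell(t):=h(t)-g(t)$, and say that \underline{spreading} happens if $\ell(t)\to\infty$.

For the general system we consider global solutions for which $(u,v)$ stays in a compact box $Q=\prod_i[0,\hat u_i]\times Q'$, and we make the following assumptions on $F=(f_i)$ and $G=(G_j)$.
\begin{itemize}
\item[$\mathbf{(F_1)}$] $F,G\in C^1(Q)$, and $F(u,v)\ge Mu$ componentwise on $Q$, for a matrix $M$ which has nonnegative off-diagonal entries and is irreducible if $m\geq2$.
\item[$\mathbf{(F_2)}$] There is $v^*\in Q'$ such that $F(0,v^*)=0$ and $\nabla_uF(0,v^*)$ has a positive principal eigenvalue.
\item[$\mathbf{(F_3)}$] There is $W(v)=\sum_jW_j(v_j)$, with each $W_j$ convex and $C^1$, such that $\nabla W(v)\cdot G(0,v)\le0$ on $Q'$, with strict inequality for $v\ne v^*$.
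\end{itemize}
The last condition says that the environment returns to $v^*$ when the invader is absent. We do not assume that the system is cooperative, or that it has an attracting positive equilibrium.

The basic model for which $\mathbf{(F_3)}$ fails is the epidemic of Kermack and McKendrick \cite{KM}. With nonlocal diffusion and free boundaries it reads
\begin{equation}\label{SIR}
\begin{cases}
S_t=\cL_SS-\beta SI, & x\in\R,\\
I_t=\cL_II+\beta SI-\gamma I, & x\in\Omega(t),\\
I=0,& x\notin\Omega(t),\\
h'=\mu\int_{\Omega(t)}K_I(h-x)I\,dx,\quad g'=-\mu\int_{\Omega(t)}K_I(x-g)I\,dx,\\
S(0,x)\equiv S_0,
\end{cases}
\end{equation}
where $\beta,\gamma,\mu,d_I,S_0>0$, $d_S\ge0$, and $I(0,\cdot)$ is as above. It has a unique global solution, by the contraction argument of \cite{CDLL,DWZ} and the bounds \eqref{bdd} below. We assume that the basic reproduction number exceeds one, that is,
\[
\kappa:=S_0-S_c>0,\quad\text{where } S_c:=\gamma/\beta .
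\]

\subsection{Main results}
Put $\hat J:=\sum_i\mu_iJ_i$ and $\hat K:=\sum_i\mu_iK_i$. For cooperative monostable systems with $n=0$, Du and Ni \cite{DN} proved that the spreading speed is finite if and only if
\begin{itemize}
\item[$\mathbf{(J_1)}$] $\displaystyle\int_0^\infty x\hat J(x)\,dx=\int_0^\infty\hat K(x)\,dx<\infty$.
\end{itemize}
Our first theorem shows that this threshold does not depend on cooperation. We write $X\approx Y$ if $X/Y$ stays between two positive constants for large values of the variable.

\begin{theorem}\label{T1}
Suppose that $\mathbf{(F_1)}$--$\mathbf{(F_3)}$ hold. Then spreading happens for \eqref{sys} if $h_0$ is large. Whenever it happens, the following are true.
\begin{itemize}
\item[(i)] If $\mathbf{(J_1)}$ holds, then $h(t),-g(t)\approx t$.
\item[(ii)] If $\mathbf{(J_1)}$ fails, then $h(t)/t\to\infty$ and $-g(t)/t\to\infty$.
\item[(iii)] If $\hat K(x)\approx x^{-b}$, then $h(t),-g(t)\approx t^{1/b}$ for $b\in(0,1)$, and $h(t),-g(t)\approx t\ln t$ for $b=1$.
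\end{itemize}
\end{theorem}

For \eqref{SIR} the first moment is no longer the threshold.

\begin{theorem}\label{T2}
If $d_S=0$, or if $\int_0^\infty K_S(x)K_I(x)\,dx<\infty$, then the solution of \eqref{SIR} satisfies $\ell(t)=O(t)$ as $t\to\infty$.
\end{theorem}

So if the susceptibles are sedentary, or their jumps have finite mean, then no kernel $J_I$ can produce acceleration. To describe what happens when both tails are heavy, we introduce for $a,b>0$ the condition
\begin{itemize}
\item[$\mathbf{(J^{a,b})}$] $d_S>0$, $J_S$ is $C^1$ for large $|x|$, and as $|x|\to\infty$,
\[
|x|^{1+a}J_S(x)\to\lambda_S>0,\quad |x|^{1+b}J_I(x)\to\lambda_I>0,\quad J_S'(x)=O(|x|^{-2-a}).
\]
\end{itemize}
The next two theorems are the main results of the paper.

\begin{theorem}\label{T3}
Suppose that $\mathbf{(J^{a,b})}$ holds with $0<a<1$ and $0<b<2$. Then spreading happens for \eqref{SIR} if $h_0$ is large. Whenever it happens,
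\[
\lim_{t\to\infty}\frac{\ln h(t)}{\ln t}=\lim_{t\to\infty}\frac{\ln(-g(t))}{\ln t}=
\begin{cases}
\dfrac1{a+b} & \text{if } a+2b\le2,\\[3mm]
\dfrac{a+2b}{a^2+2ab+2b} & \text{if } a+2b\ge2 .
\end{cases}
\]
\end{theorem}

\begin{theorem}\label{T4}
In Theorem \ref{T3}, suppose that spreading happens and $a+2b<2$. Then
\[
\lim_{t\to\infty}\frac{h(t)}{t^{1/(a+b)}}=\lim_{t\to\infty}\frac{-g(t)}{t^{1/(a+b)}}=\frac12\big[2(a+b)\Phi\big]^{1/(a+b)},
\]
where, with $\mathrm B$ the Beta function,
\begin{equation}\label{Phi}
\Phi:=\frac{2\mu\kappa\,d_S\lambda_S\lambda_I\cos(\pi a/2)}{\gamma\,ab}\;\mathrm B\Big(1-\frac a2,\,1-\frac a2-b\Big).
\end{equation}
\end{theorem}

Together, Theorems \ref{T2} and \ref{T4} decide the question of acceleration for all $a,b>0$: \emph{under $\mathbf{(J^{a,b})}$, a spreading solution of \eqref{SIR} accelerates if and only if $a+b<1$}. If $a+b=1$, it has the finite speed $\Phi$, although $\mathbf{(J_1)}$ fails. In the remaining cases of Theorem \ref{T3} its speed is zero.

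\subsection{Examples}

\underline{Example 1}. Suppose that susceptibles and infectives have the same kernel, so that $a=b=\alpha\in(0,1)$. The growth exponent for \eqref{SIR} is
\[
\frac1{2\alpha}\ \text{ for }0<\alpha\le\frac23,\qquad \frac3{3\alpha+2}\ \text{ for }\frac23\le\alpha<1 .
\]
The front accelerates for $\alpha<1/2$ and is sublinear for $1/2<\alpha<1$, however large $\mu$ and $S_0$ are.

\smallskip
\underline{Example 2}. Add a renewal term $\varepsilon(S_0-S)$, with $\varepsilon>0$, to the first equation of \eqref{SIR}. The bounds \eqref{bdd} remain valid, and Theorem \ref{T1} applies with $u=I$, $v=S$ and $W=(S-S_0)^2$. For the kernels of Example 1 we now get $h(t)\approx t^{1/\alpha}$. Thus for $1/2<\alpha<1$ an arbitrarily weak renewal turns a sublinear front into an accelerating one. The SEIR model with renewal is covered in the same way, with $u=(E,I)$; here $\mathbf{(F_1)}$ holds because renewal keeps $S$ away from zero.

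\smallskip
\underline{Example 3}. Take $n=0$ and $f_i(u)=(Au)_i-u_i\sum_jc_{ij}u_j$, where all $c_{ij}>0$, and $A$ is irreducible with nonnegative off-diagonal entries and positive principal eigenvalue. These are the non-cooperative KPP kinetics of \cite{Gi}. Large cubes are invariant, and Theorem \ref{T1} applies whatever the dynamics behind the front may be.

\subsection{Related problems and comments}
The free boundary condition used here is due to Cao, Du, Li and Li \cite{CDLL} and to Cort\'azar, Quir\'os and Wolanski \cite{CQW}. For the Fisher--KPP equation the threshold $\mathbf{(J_1)}$ was found in \cite{DLZ}, and sharp rates were obtained in \cite{DNrate,DNexact}. The most precise results to date, including convergence to the semi-wave, are in \cite{CDNZ}. Cooperative systems were treated in \cite{DN,LLW,DNW}. All these rates are derived from upper and lower solutions.

Two-species Lotka--Volterra systems with the same boundary condition were studied in \cite{DWZ,LW,DNS}. SIR models with free boundaries and vital dynamics appear in \cite{KLZ} with local diffusion and in \cite{ZLC} with nonlocal diffusion. Hadeler \cite{Ha} examined epidemic fronts for a local Stefan problem. We know of no earlier determination of a spreading rate for \eqref{SIR}.

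Here is the heuristic picture behind Theorems \ref{T3} and \ref{T4}. The infection holds $S$ near the critical level $S_c$ inside $\Omega(t)$, and lives on the susceptibles that jump in from outside. For $a<1$ this influx is a multiple of the Riesz equilibrium measure of $\Omega(t)$, and has total mass of order $\ell^{1-a}$. This suggests $h'\approx\ell^{1-a-b}$. The equilibrium density has a singularity of order $a/2$ at the boundary, so for $a+2b>2$ it cannot be integrated against $(h-x)^{-b}$. The front is then driven by a boundary layer of width $\ell^{a/(a+2b)}$.

The difficulty in proving this is that $I$ may oscillate between outbreaks and very low values. We compare $S$ in energy with the solution of a linear problem in which susceptibles are absorbed on the actual range of the epidemic. At each point the absorption rate decreases after the front has passed. As a result, $\ln I$ needs a lower bound only at the moment of passage, and the motion of the front supplies one.

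We use two classical ideas. One is the functional $\int f^2\ln I$, which goes back to Volterra, combined with the inequality of Picone and Donsker--Varadhan \cite{DV}. The other, in Theorem \ref{T1}, is the average Lyapunov function of persistence theory \cite{Hu}.

Some questions remain open. We do not claim that $h(t)/t$ converges in Theorem \ref{T1}(i). For \eqref{SIR} we obtain only the exponent when $a+2b\ge2$, and only the upper bound of Theorem \ref{T2} when $a\ge1$ or $b\ge2$.

\subsection{Organisation of the paper}
Section 2 contains the proof of Theorem \ref{T1}. In Section 3 we bound the displacement of the fronts of \eqref{SIR} over any time interval and deduce Theorem \ref{T2}. Section 4 develops the energy estimate and proves Theorem \ref{T3}. The constant in Theorem \ref{T4} is obtained in Section 5.

\section{The threshold for systems with a recovering environment}

\subsection{Some preparatory results}
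Throughout the paper $C$ and $c$ are positive constants which may change from line to line. We fix an even $\phi\in C_c^\infty((-\frac12,\frac12))$ with $\int\phi^2=1$, and put $\phi_R(x):=R^{-1/2}\phi(x/R)$. The energy associated with $\cL$ is
\[
\cE(f):=-\int f\,\cL f=\frac d2\int\!\!\int J(x-y)\,[f(x)-f(y)]^2\,dx\,dy .
\]
By dominated convergence, $\cE(\phi_R)\to0$ and $\|\cL\phi_R^2\|_{L^1}\to0$ as $R\to\infty$.

\begin{lemma}\label{picone}
Let $f\in L^2(\R)$, and let $w\ge0$ be bounded and positive where $f\ne0$. Then
\[
\int f^2\,\frac{\cL w}{w}\,dx\ge-\cE(f).
\]
\end{lemma}
\begin{proof}
If $f(x)f(y)\ne0$, then $f(x)^2\frac{w(y)}{w(x)}+f(y)^2\frac{w(x)}{w(y)}\ge2f(x)f(y)$. Integrating against $J(x-y)$ gives $\int f^2(J*w)/w\ge\int f\,(J*f)$.
\end{proof}

In the rest of this section $\mathbf{(F_1)}$--$\mathbf{(F_3)}$ hold, and $|u|:=\sum_iu_i$.

\begin{lemma}\label{transfer}
For all $t\ge0$, $\tau>0$ and $1\le i\le m$,
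\begin{equation}\label{tr1}
u_i(t+\tau,x)\ge c_\tau\,(\hat J*|u|)(t,x)\quad\text{for }x\in\Omega(t).
\end{equation}
If $V\subset\Omega(t)$ is an open interval of length $\Lambda$, then
\begin{equation}\label{tr2}
u_i(t+1,x)\ge c_\Lambda\int_V|u(t,y)|\,dy\quad\text{for }x\in V.
\end{equation}
\end{lemma}
\begin{proof}
Let $D=\mathrm{diag}(d_i)$ and take $k$ with $\mu_k>0$. In the range we have
$\partial_tu\ge(M-D)u+d_k(J_k*u_k)\mathbf e_k$, and $e^{\tau(M-D)}$ has positive entries for every $\tau>0$. Hence $u_k(t+\tau',y)\ge c|u(t,y)|$ for $\tau'\in[\tau/3,2\tau/3]$. Duhamel's formula then gives $u_i(t+\tau,x)\ge c(J_k*|u|)(t,x)$, and \eqref{tr1} follows. Since $\hat J$ is positive near $0$, we obtain \eqref{tr2} by applying \eqref{tr1} $N$ times with $\tau=1/N$, where $N=N(\Lambda)$ is large.
\end{proof}

\begin{lemma}\label{kinetic}
There are $\lambda,N>0$ and weights $p_i>0$ with $\sum p_i=1$ such that, for $(u,v)\in Q$ with all $u_i>0$,
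\[
\sum_ip_i\frac{f_i(u,v)}{u_i}-N\,\nabla W(v)\cdot G(u,v)\ge\lambda-C|u| .
\]
\end{lemma}
\begin{proof}
The matrix $A=(a_{ik})=\nabla_uF(0,v^*)$ satisfies $A\ge M$ entrywise. Let $A'$ be obtained by subtracting $\epsilon$ from the diagonal entries and from the positive off-diagonal entries of $A$. For small $\epsilon>0$ it has a principal eigenvalue $\lambda>0$, with positive left and right eigenvectors $\tilde\theta$ and $\theta$.

We claim that $F(u,v)\ge A'u$ near $(0,v^*)$. Fix $i$, and obtain $u'$ from $u$ by setting to zero the $i$-th component and those with $a_{ik}>0$. Then $f_i(u',v)\ge0$ by $\mathbf{(F_1)}$, while $f_i(u,v)-f_i(u',v)\ge(A'u)_i$ by the mean value theorem. This proves the claim.

Normalise $p_i:=\tilde\theta_i\theta_i$ to have sum one, and write $u_i=\theta_ie^{z_i}$. Then
\[
\sum_ip_i\frac{(A'u)_i}{u_i}=\sum_{i,k}\tilde\theta_ia'_{ik}\theta_ke^{z_k-z_i}\ge\sum_{i,k}\tilde\theta_ia'_{ik}\theta_k(1+z_k-z_i)=\lambda .
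\]
So $\sum p_if_i/u_i\ge\lambda$ if $|u|$ and $|v-v^*|$ are less than some $\epsilon'$. By $\mathbf{(F_1)}$ this sum is bounded below on $Q$. Moreover $-\nabla W\cdot G(u,v)\ge c\one_{\{|v-v^*|\ge\epsilon'\}}-C|u|$ by $\mathbf{(F_3)}$. It remains to choose $N$, and then $C$, large.
\end{proof}

\begin{lemma}\label{establish}
There are $\Lambda\ge1$ and $\eta,C_0>0$ with the following property. If $V\subset\Omega(t_0)$ is an open interval of length $\Lambda$ and $\int_V|u(t_0,x)|\,dx\ge e^{-z}$ with $z\ge0$, then
\[
u_i(t,x)\ge\eta\quad\text{for all }i,\ x\in V,\ t\ge t_0+C_0(1+z).
\]
\end{lemma}
\begin{proof}
Let $x_0$ be the centre of $V$, and define
\[
P(t):=\int_V|u|\,dx,\qquad Y(t):=\int\phi_\Lambda^2(x-x_0)\Big[\sum_ip_i\ln u_i-NW(v)\Big]dx .
\]
By convexity, $W_j'(v_j)\widetilde\cL_jv_j\le\widetilde\cL_j[W_j(v_j)]$. Lemmas \ref{picone} and \ref{kinetic} therefore give
\[
Y'\ge\lambda-\sum_ip_i\cE_i(\phi_\Lambda)-C\sum_j\|\widetilde\cL_j\phi_\Lambda^2\|_{L^1}-CP .
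\]
Fix $\Lambda$ large and $\epsilon$ small, so that $Y'\ge\lambda/2$ whenever $P\le\epsilon$. Jensen's inequality and \eqref{tr2} yield
\[
Y(t)\le\ln P(t)+C,\qquad Y(t+1)\ge\ln P(t)-C .
\]

Let $t> t_0+1+2z/\lambda$. Let $t_1$ be the last time in $[t_0,t]$ at which $P\ge\epsilon$, or $t_1=t_0$ if there is none. If $t\le t_1+1$, then $P(t)\ge c\epsilon$, because $P'\ge-CP$. Otherwise
\[
\ln P(t)+C\ge Y(t)\ge\ln P(t_1)-C+\frac\lambda2(t-t_1-1)\ge-C'.
\]
In both cases $P(t)\ge c$, and \eqref{tr2} finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
All the upper bounds follow from $\ell'\le C\int_0^\ell\hat K$. By symmetry it suffices to prove the lower bounds for $h$. Call an interval $V$ \emph{occupied from time $t$} if $u_i\ge\eta$ on $[t,\infty)\times V$ for all $i$. By Lemma \ref{establish}, any interval of length at least $\Lambda$ which is contained in some $\Omega(t)$ is eventually occupied.

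{\bf Claim.} Let $0<D<D'$, $D'\ge\Lambda$ and $p:=\hat K(D)-\hat K(D')>0$. If $(y-D',y)$ is occupied from time $t$, then $(y-D',y+D)$ is occupied from time
\begin{equation}\label{step}
t+\frac{D}{\eta\int_D^{D'}\hat K}+C(1+|\ln p|).
\end{equation}

Indeed, $h(t)\ge y$, and $h'\ge\eta\int_D^{D'}\hat K$ as long as $h\le y+D$. So the second term in \eqref{step} bounds the time which $h$ needs to reach $y+D$. One unit of time later, \eqref{tr1} gives $u_i\ge cp$ on $[y,y+D)$. The claim follows by applying Lemma \ref{establish} to all subintervals of length $\Lambda$.

We now apply the claim repeatedly. With $D'=\Lambda$ and a fixed small $D$, it gives $\liminf h(t)/t>0$ as soon as $\ell(t)\ge\Lambda$ for some $t$. This proves (i), and also that spreading happens for large $h_0$.

If $\mathbf{(J_1)}$ fails, there are arbitrarily large $D$ with $\hat K(D)\ge D^{-2}$. For each of them choose $D'$ with $\int_D^{D'}\hat K\ge D$ and $\hat K(D')\le\hat K(D)/2$. Each step then takes time at most $C\ln D$. Hence $\liminf h(t)/t\ge D/(C\ln D)$, which proves (ii).

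For (iii), let $D'$ be the length of the interval occupied so far, which we may assume large. If $b<1$, take $D=\epsilon D'$ with a fixed small $\epsilon$. The length is multiplied by $1+\epsilon$ in time at most $C(D')^b$, so $h(t)\ge ct^{1/b}$. If $b=1$, take $D=\sqrt{D'}$. The length increases by $D$ in time at most $CD/\ln D'$, so $h(t)\ge ct\ln t$. \hfill$\Box$

\section{Finite speed for the Kermack--McKendrick system}

From now on $(S,I,g,h)$ solves \eqref{SIR}. Set
\[
s:=S-S_c,\qquad \rho:=\beta SI,\qquad q:=d_I(J_I*I)\one_{\R\setminus\Omega(t)} .
\]
The function $I$ is Lipschitz in $t$ and positive in $\Omega(t)$, and almost everywhere in $(0,\infty)\times\R$,
\begin{equation}\label{eqs}
s_t=\cL_Ss-\rho,\qquad I_t=\cL_II+\rho-\gamma I-q,\qquad \int_\R q\,dx=\frac{d_I}{\mu}\,\ell' .
\end{equation}
Clearly $0\le S\le S_0$, and therefore $(S+I)_t\le\cL_I(S+I)-\gamma(S+I)+C$. Hence
\begin{equation}\label{bdd}
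0\le S\le S_0,\qquad 0\le I\le C .
\end{equation}
Since $\rho-\gamma I=\beta sI$, we also have
\begin{equation}\label{srho}
s\rho=\gamma sI+\beta s^2I\ge S_c\,(I_t-\cL_II+q).
\end{equation}

\begin{lemma}\label{crude}
For $0\le t_0<t_1$ and $\ell_1:=\ell(t_1)$,
\[
\ell(t_1)-\ell(t_0)\le C(t_1-t_0)\Big(1+d_S\int_0^{\ell_1}K_SK_I\Big)+C\int_0^{\ell_1}K_I .
\]
\end{lemma}
\begin{proof}
By symmetry it suffices to bound $\Delta h:=h(t_1)-h(t_0)$. Write $\Delta t:=t_1-t_0$.

{\bf Step 1.} \emph{A weight.} The function
\[
\varphi:=\sum_{k\ge0}\frac{d_I^k}{(\gamma+d_I)^{k+1}}\,J_I^{*k}*K_I
\]
is bounded, $C^1$ and nonincreasing. It satisfies $\varphi(+\infty)=0$ and $\gamma\varphi-\cL_I\varphi=K_I$. For every bounded nonincreasing $f\ge0$ we have
\begin{equation}\label{sub}
\int_0^\infty f\varphi\le C\int_0^\infty fK_I .
\end{equation}
To see this, note that $(J_I^{*k}*K_I)(z)$ is the probability that a sum of $k+1$ independent variables with density $J_I$ exceeds $z$. The function $z\mapsto\int_0^{z_+}f$ is subadditive, so $\int_0^\infty f\,(J_I^{*k}*K_I)\le(k+1)\int_0^\infty fK_I$. Summing over $k$ gives \eqref{sub}.

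By \eqref{eqs} and $\varphi'\le0$,
\[
\frac d{dt}\int\varphi(h-x)I\,dx\le\int\varphi(h-x)\rho\,dx-\frac{h'}\mu .
\]
Consequently
\begin{equation}\label{dh}
\frac{\Delta h}\mu\le C\int_0^{\ell_1}\varphi+\int_{t_0}^{t_1}\!\!\int\varphi(h-x)\rho\,dx\,dt .
\end{equation}

{\bf Step 2.} \emph{Infections near the front.} We integrate $\rho=\cL_SS-S_t$ over the strip $h(t)-R<x<h(t)$. Each $x$ lies in the strip during an interval of times, and the points which ever do so form a set of length $R+\Delta h$. The integral of $\cL_SS$ over an interval of length $R$ is at most $2d_SS_0\int_0^RK_S$. Thus
\[
N(R):=\int_{t_0}^{t_1}\!\!\int_{h-R}^h\rho\,dx\,dt\le S_0(R+\Delta h)+2d_SS_0\Delta t\int_0^RK_S .
\]
For any $R_0>0$, the last term in \eqref{dh} is therefore at most
\begin{multline*}
CR_0\Delta t+\int_{R_0}^\infty|\varphi'(R)|\,N(\min\{R,\ell_1\})\,dR\\
\le CR_0\Delta t+S_0\varphi(R_0)\Delta h+S_0\int_0^{\ell_1}\varphi+2d_SS_0\Delta t\int_0^{\ell_1}K_S\varphi .
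\end{multline*}
We fix $R_0$ with $S_0\varphi(R_0)\le1/(2\mu)$ and conclude by \eqref{sub}.
\end{proof}

\noindent\underline{Proof of Theorem \ref{T2}}: Take $t_0=0$ in Lemma \ref{crude}, and use $\int_0^RK_I=o(R)$ as $R\to\infty$. \hfill$\Box$

\section{The growth orders of the fronts}

In Sections 4 and 5 we assume $\mathbf{(J^{a,b})}$ with $0<a<1$ and $0<b<2$.

\subsection{Estimates for the dispersal operators}
We use the following classical facts about the operator
\[
\mathcal Af(y):=\int_\R\frac{f(y)-f(y')}{|y-y'|^{1+a}}\,dy' ;
\]
see \cite{BV,La}. The function $y_+^{a/2}$ is annihilated by $\mathcal A$ on $(0,\infty)$. The fundamental solution of $\mathcal A$ is $\mathcal G(y)=\frac{a}{2\pi}\tan(\frac{\pi a}2)|y|^{a-1}$, and this kernel is strictly positive definite on signed measures of finite energy. The Riesz equilibrium measure
\begin{equation}\label{riesz}
\nu_*:=\frac{2\cos(\pi a/2)}a\,(1-y^2)^{-a/2}\one_{(-1,1)}\,dy
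\end{equation}
satisfies $\mathcal G*\nu_*=1$ on $[-1,1]$.

Let $P_\tau$ be the probability measure for which $e^{\tau\cL_S}f=P_\tau*f$, and let
$\Gamma_R(x):=\min\{1,(R/|x|)^{(1-a)/2}\}$.

\begin{lemma}\label{kernel}
The following hold, with $R$ large in {\rm(ii)} and {\rm(iii)}.
\begin{itemize}
\item[(i)] For $0<\theta<a$, the quantity $z^{a-\theta}\cL_S[x_+^\theta](z)$ has a limit as $z\to\infty$, whose sign is that of $\theta-a/2$.
\item[(ii)] $\cL_S\Gamma_R\le0$ on $\R$, and $\int_{|x-x_0|<R}f^2\le CR^a\cE_S(f)$ for $f\in L^2$ and $x_0\in\R$.
\item[(iii)] $\int|x|^{a/2}dP_\tau\le C\tau^{1/2}$, and for $f\in L^2\cap L^\infty$,
\[
|P_\tau*f|\le e^{-c\tau R^{-a}}\|f\|_\infty+C\big[R^{a-1}\cE_S(f)\big]^{1/2}.
\]
\item[(iv)] Let $\delta(x)$ be the distance from $x$ to a given set, and let $R>0$, $p\ge0$. Suppose that $f$ is Lipschitz, vanishes where $\delta>D$, and $|f|+(R+\delta)|f'|\le(R+\delta)^{-p}$. Then
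\[
\cE_S(f)\le C\int_{\delta\le D}(R+\delta)^{-2p-a}dx,\qquad \cE_I(f)\le C\int_{\delta\le D}(R+\delta)^{-2p-b}dx .
\]
\end{itemize}
\end{lemma}
\begin{proof}
(i) By scaling and dominated convergence, the limit is
\[
d_S\lambda_S\int[(1+y)_+^\theta-1]\,|y|^{-1-a}dy .
\]
This is strictly convex in $\theta$, negative at $\theta=0^+$, and zero at $\theta=a/2$.

(ii) Likewise $\int[|1+y|^{-p}-1]|y|^{-1-a}dy$ is strictly convex in $p$ and vanishes at $p=0$ and $p=1-a$. Hence $\cL_S|x|^{-(1-a)/2}<0$ for large $|x|$, and so $\cL_S\Gamma_R\le0$ for $|x|>R$. For $|x|\le R$ we have $\cL_S\Gamma_R\le-cR^{-a}$. Now apply Lemma \ref{picone} with $w=\Gamma_R(\cdot-x_0)$.

(iii) The function $\min\{1,|x|/y\}$ is subadditive in $x$, so
\[
P_\tau(|x|>y)\le\tau d_S\int\min\{1,|x|/y\}J_S(x)\,dx\le C\tau y^{-a}.
\]
This gives the moment bound. Next, $d_SJ_S\ge cR^{-a}\chi_R$, where $\chi_R$ is the uniform probability density on $\{R/2<|x|<R\}$. Splitting this part off the generator gives $P_\tau=e^{-c\tau R^{-a}}P'+\chi_R*P''$, with nonnegative measures $P',P''$ of mass at most one. By (ii), $|\chi_R*f|^2\le CR^{a-1}\cE_S(f)$.

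(iv) By symmetry it suffices to integrate over pairs with $\delta(x)\le\delta(y)$ and $\delta(x)\le D$. For such pairs,
\[
|f(x)-f(y)|\le C(R+\delta(x))^{-p}\min\Big\{1,\frac{|x-y|}{R+\delta(x)}\Big\}.
\]
Integration in $y$ gives the result, since $a,b<2$.
\end{proof}

\begin{lemma}\label{spread}
If $h_0$ is so large that $\cE_I(\phi_{h_0})<\beta\kappa$, then spreading happens.
\end{lemma}
\begin{proof}
Suppose that $\ell$ is bounded. As $K_I>0$, we get $\int_0^\infty\|\rho(t)\|_{L^1}dt\le C\int_0^\infty h'\,dt<\infty$. We have $S_0-S(t)=\int_0^tP_{t-\tau}*\rho(\tau)\,d\tau$, and $\|P_\tau*\phi_{h_0}^2\|_\infty\to0$ by Lemma \ref{kernel}(iii). Hence $\int\phi_{h_0}^2s\to\kappa$. By Lemma \ref{picone},
\[
\frac d{dt}\int\phi_{h_0}^2\ln I\ge\beta\kappa-\cE_I(\phi_{h_0})-o(1),
\]
which contradicts \eqref{bdd}.
\end{proof}

\subsection{An auxiliary absorption problem}
From now on spreading happens. Fix a large time $T$ and define
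\[
\omega:=\max\Big\{1-b,\frac a{a+2b}\Big\},\quad L:=\ell(T),\quad r:=L^\omega(\ln L)^2,\quad \Theta:=\int_0^T\ell(t)^{-a}dt .
\]
Note that $0<\omega<1$, and that $\omega=1-b$ exactly when $a+2b\le2$. The exponent in Theorem \ref{T3} equals $1/(1+a-\omega)$.

Below, $t$ ranges over $[0,T]$, the letters $\ell,g,h$ denote values at time $t$, and $\iint$ is the integral over $[0,T]\times\R$. Constants do not depend on $T$. We put $\delta(t,x):=\min\{|x-g|,|x-h|\}$. We write $X\la Y$ if, for every $\epsilon>0$, we have $X\le L^\epsilon Y$ for all large $T$, uniformly in the other variables.

We have $\int_0^LK_I\le CL^{(1-b)_+}\ln L$ and $\int_0^LK_SK_I\le CL^{(1-a-b)_+}\ln L$. Since $(1-a)\omega>(1-a-b)_+$, Lemma \ref{crude} gives a number $c_L$ such that
\begin{equation}\label{disp}
\ell(t_1)-\ell(t_0)\le r+c_L(t_1-t_0)\ \text{ for }0\le t_0<t_1\le T,\qquad c_L=o(r^{1-a}).
\end{equation}

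Let $A(t):=[g+r,h-r]$, which is empty while $\ell<2r$. For $x\in A(T)$, let $t_x$ be the first time at which $x\in A(t)$. Let $\sigma$ be the bounded solution of
\[
\sigma_t=\cL_S\sigma\ \text{ for }x\notin A(t),\qquad \sigma=0\ \text{ for }x\in A(t),\qquad\sigma(0,\cdot)=1 .
\]
Equivalently, $\sigma(t,x)$ is the probability that the jump process generated by $\cL_S$ and started at $x$ lies outside $A(t-\tau)$ at every time $\tau\in[0,t]$. Thus $0\le\sigma\le1$, and $\sigma$ is nonincreasing in $t$. This scalar linear problem obeys the maximum principle.

\begin{lemma}\label{barrier}
For large $T$,
\begin{itemize}
\item[(i)] $\sigma\le C_\theta\,[(r+\delta)/\ell]^\theta$ for each $\theta\in(0,a/2)$;
\item[(ii)] $1-\sigma\le\Gamma_\ell$ if $\ell\ge r$;
\item[(iii)] $\sigma\ge c_\theta\,(\delta/\ell)^\theta$ for each $\theta\in(a/2,a)$, if $x\notin\Omega(t)$ and $r\le\delta\le\ell$.
\end{itemize}
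\end{lemma}
\begin{proof}
We fix $t$, and let $t'\le t$ be the time variable. By symmetry it suffices to prove (i) and (iii) to the right of the midpoint $x_m$ of $\Omega(t)$.

(i) We may assume $\ell>10r$. Then $c_L\ell^a=o(\ell)$, so $t>\ell^a$ by \eqref{disp}. For $t'\in[t-\ell^a,t]$ put $z:=x-h+3r+c_L(t-t')$ and
\[
\overline\sigma(t',x):=N(z_+/\ell)^\theta+(t-t')\ell^{-a}+\one_{\{x< x_m\}},\qquad N\ge1 .
\]
We have $\overline\sigma\ge1$ if $t'=t-\ell^a$, if $x< x_m$, or if $z\ge\ell$. If $x\ge x_m$ and $z\le r$, then $x\in A(t')$ by \eqref{disp}, so $\sigma=0$. In the remaining region $r<z<\ell$ we have $x-x_m\ge\ell/4$, and Lemma \ref{kernel}(i) gives
\[
\partial_{t'}\overline\sigma-\cL_S\overline\sigma\ge N\ell^{-\theta}z^{\theta-a}\,(c-c_Lr^{a-1})-C\ell^{-a}\ge0
\]
for a large fixed $N$. Hence $\sigma\le\overline\sigma$, and we take $t'=t$.

(ii) The function $\Gamma_\ell$ is a stationary upper solution which equals $1$ on every $A(t')$.

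(iii) Put $z:=x-h$. By (ii) there is $N>1$ such that $\sigma(t',x)\ge1/2$ for $z\ge N\ell$ and all $t'\le t$. Choose $z_0$ such that $\cL_S[x_+^\theta]\ge0$ on $[z_0,\infty)$. Define
\[
\underline\sigma:=\epsilon\ell^{-\theta}(z_+^\theta-z_0^\theta)_+\ \text{ for }z<N\ell,\qquad \underline\sigma:=1/2\ \text{ for }z\ge N\ell .
\]
Then
\[
\underline\sigma\ge\epsilon\ell^{-\theta}(z_+^\theta-z_0^\theta)+\big[\tfrac12-\epsilon(z_+/\ell)^\theta\big]\one_{\{z\ge N\ell\}},
\]
with equality for $z_0<z<N\ell$. In that region, $\cL_S$ of the first term is nonnegative. For small $\epsilon$, $\cL_S$ of the second term is at least $(c-C\epsilon)\ell^{-a}\ge0$, as one sees by splitting the integral at $3N\ell$. So $\underline\sigma$ is a stationary lower solution there, and $\sigma\ge\underline\sigma$. Since $r\ge2z_0$, this proves (iii).
\end{proof}

The rate of absorption is $e:=d_S(J_S*\sigma)\one_{A(t)}$. Because $\sigma$ is nonincreasing in $t$,
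\begin{equation}\label{mono}
e(\cdot,x)\text{ is nonincreasing on }[t_x,T].
\end{equation}
On the whole line we have $\sigma_t=\cL_S\sigma-e-j_0$, where the measure $j_0$ records the jump of $\sigma$ at time $t_x$: it places mass $\sigma(t_x-,x)\,dx$ at $(t_x,x)$. The image of $dx$ under $x\mapsto t_x$ is $\one_{\{\ell\ge2r\}}\ell'\,dt$. We mollify in $x$, setting
\[
\bar s:=\kappa\,\phi_r^2*\sigma,\qquad\bar\rho:=\kappa\,\phi_r^2*e,\qquad j:=\kappa\,\phi_r^2*j_0 .
\]
These are bounded nonnegative functions, and
\begin{equation}\label{sbar}
\bar s_t=\cL_S\bar s-\bar\rho-j,\qquad\bar s(0,\cdot)=\kappa,\qquad\int_\R j\,dx\le\kappa\ell' .
\end{equation}

\begin{lemma}\label{pair}
The function $\bar s$ vanishes on $\{x\in\Omega(t):\delta\ge2r\}$. The function $\bar\rho$ is supported in $\{x\in\Omega(t):\delta\ge r/2\}$, and vanishes if $\ell<2r$. For each $\theta\in(0,a/2)$,
\begin{equation}\label{pairb}
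\bar s\le C\Big(\frac{r+\delta}\ell\Big)^\theta,\qquad \bar\rho+(r+\delta)^2\,\big|\partial_x\sqrt{\bar\rho}\,\big|^2\le C\ell^{-\theta}(r+\delta)^{\theta-a}.
\end{equation}
Moreover, $\cE_I(\sqrt{\bar\rho})\la r\ell^{-a}$.
\end{lemma}
\begin{proof}
The statements on the supports and on $\bar s$ follow from the definitions and Lemma \ref{barrier}(i). That lemma also gives $e\le C\ell^{-\theta}\delta^\theta(\delta-r)^{-a}$ on $A(t)$. Hence
\[
\frac1r\int_{|y-x|<r}e(t,y)\,dy\le C\ell^{-\theta}(r+\delta(t,x))^{\theta-a},
\]
which bounds $\bar\rho$. By the Cauchy--Schwarz inequality, $\bar\rho_x^2\le C\bar\rho\,r^{-3}\int_{|y-x|<r}e$. This bounds the derivative where $\delta\le4r$. Where $\delta>4r$ we use $|J_S'(x)|\le CJ_S(x)/|x|$, valid for large $|x|$, which gives $|\bar\rho_x|\le C\bar\rho/\delta$. This proves \eqref{pairb}.

Since $\theta$ may be taken arbitrarily close to $a/2$, Lemma \ref{kernel}(iv) yields, for $\ell\ge2r$,
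\[
\cE_I(\sqrt{\bar\rho})\la\ell^{-a/2}\big(r^{1-a/2-b}+\ell^{1-a/2-b}\big).
\]
By the definition of $\omega$, we have $r^{a/2+b}\ge\ell^{a/2}$ and $r\ge\ell^{1-b}$. So the right side is at most $2r\ell^{-a}$.
\end{proof}

\subsection{The energy estimate}
Define
\[
w:=\bar s-s,\qquad E:=\int_0^T\cE_S(w(t))\,dt .
\]
The function $w$ is uniformly bounded, belongs to $L^1(\R)$ at each time, and satisfies
\begin{equation}\label{weq}
w_t=\cL_Sw+\rho-\bar\rho-j,\qquad w(0,\cdot)=0 .
\end{equation}
Fix a smooth even cutoff $\zeta$, nonincreasing on $[0,\infty)$, with $\zeta=1$ on $[-2,2]$ and $\zeta=0$ outside $[-3,3]$. Put $\zeta_R:=\zeta(\cdot/R)$, so that $\cE_S(\zeta_R)\le CR^{1-a}$.

\begin{lemma}\label{test}
Let $\Psi\ge0$ be Lipschitz, even, compactly supported and nonincreasing on $[0,\infty)$. Let $\xi(t)\ge0$ be Lipschitz and nonincreasing on some interval $[t_0,T]$, and zero before $t_0$. Then
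\begin{multline*}
\Big|\iint\xi\,\Psi(x-h)\,(\rho-\bar\rho)\Big|\\
\le\Big[E\,\cE_S(\Psi)\int_0^T\xi^2dt\Big]^{1/2}+C\|\Psi\|_{L^1}\sup\xi+C\Psi(0)\int_0^T\xi\ell'\,dt .
\end{multline*}
The same holds with $g$ in place of $h$.
\end{lemma}
\begin{proof}
Substitute $\rho-\bar\rho=-\cL_Sw+w_t+j$. The first term is estimated by the Cauchy--Schwarz inequality for $\cE_S$. In the second we integrate by parts in $t$, and use $|w|\le C$ and $\|\Psi'\|_{L^1}=2\Psi(0)$. For the third we use \eqref{sbar}.
\end{proof}

The next lemma is the central estimate of the paper.

\begin{lemma}\label{energy}
$L+E\la r\Theta$.
\end{lemma}
\begin{proof}
Multiply \eqref{weq} by $w$ and integrate. Since $\bar s\bar\rho\ge0$,
\begin{equation}\label{en1}
E+\iint s\rho\le\iint\bar s\rho+\iint s\bar\rho+C\iint j .
\end{equation}
By \eqref{srho} and \eqref{eqs},
\begin{equation}\label{en2}
\iint s\rho\ge cL-C .
\end{equation}
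Put $\xi(t):=\min\{1,(r/\ell)^{a/2}\}$ and $L_1:=L(r/L)^{a/2}$. Then $r+\int_0^T\xi\ell'\,dt\le CL_1$ and $r^{1-a}\int_0^T\xi^2dt\le r\Theta$. Also $L_1\le L^{1-c}$. By Lemma \ref{barrier}(i),
\begin{equation}\label{arr}
\sigma(t_x-,x)+e(t_x,x)\la\xi(t_x),\quad\text{and hence}\quad\iint j\la L_1 .
\end{equation}

{\bf Step 1.} We show that
\begin{equation}\label{en3}
\iint\bar s\rho\la r\Theta+\sqrt{r\Theta E}+L_1 .
\end{equation}
By Lemma \ref{pair}, on $\Omega(t)$ we have $\bar s\la\psi:=\xi\,[\zeta_r(x-h)+\zeta_r(x-g)]$. The same lemma gives $\iint\psi\bar\rho\la r^{1-a}\int\xi^2\le r\Theta$. Now \eqref{en3} follows from Lemma \ref{test}.

{\bf Step 2.} We show that
\begin{equation}\label{low}
I(t,x)\ge cL^{-8}\ell'(t)\quad\text{if }\ell\ge2r,\ x\in\Omega(t),\ \delta\ge r/2 .
\end{equation}
Since $\ell'\le CL$, the time $t':=t-1/L$ is positive, and $\Omega(t')$ contains $x$ and has length at least $r$. We have $J_I(z)\ge cL^{-3}$ for $C\le|z|\le L$. So for every $x'\in\Omega(t')$,
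\[
\int_{\Omega(t')}J_I(x-y)J_I(y-x')\,dy\ge cL^{-6}.
\]
Using $I_t\ge d_IJ_I*I-CI$ twice on $[t',t]\times\Omega(t')$, we obtain $I(t,x)\ge cL^{-8}\|I(t')\|_{L^1}$. Finally, $\ell'(t)\le\mu\|I(t)\|_{L^1}\le C\|I(t')\|_{L^1}$.

{\bf Step 3.} We show that
\begin{equation}\label{en4}
\iint s\bar\rho\la r\Theta+L_1\ln T .
\end{equation}
In $\Omega(t)$ we have $\beta s=\partial_t\ln I-\cL_II/I$. For $y\in A(t)$ put $Z(t,y):=(\phi_r^2*\ln I)(t,y)$. Lemma \ref{picone}, with $f=\sqrt{\bar\rho}$, gives
\[
\beta\iint s\bar\rho\le\int_0^T\cE_I(\sqrt{\bar\rho})\,dt+\kappa\int_{A(T)}\int_{t_y}^Te\,Z_t\,dt\,dy .
\]
The first term on the right is $\la r\Theta$ by Lemma \ref{pair}. For the second we use \eqref{mono} and the second mean value theorem. Together with $Z\le C$, \eqref{arr} and \eqref{low}, they give
\[
\int_{t_y}^Te\,Z_t\,dt\le e(t_y,y)\,[C-Z(t_y,y)]\la\xi(t_y)\Big[1+\ln_+\frac1{\ell'(t_y)}\Big].
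\]
For all $z>0$ we have $z\ln_+(1/z)\le z\ln T+1/T$. So the integral of the last bound over $y\in A(T)$ is at most
\[
\int_0^T\xi\,\ell'\Big[1+\ln_+\frac1{\ell'}\Big]dt\le CL_1\ln T+1 .
\]
This proves \eqref{en4}.

{\bf Step 4.} Since $T\le L^a\Theta$, we have $\ln T\le2\ln L+\Theta/L$, and so $L_1\ln T\la L_1+\Theta$. Combining \eqref{en1}--\eqref{en3} and \eqref{en4}, we obtain
\[
L+E\la r\Theta+\sqrt{r\Theta E}+L_1 .
\]
The last two terms can be absorbed, by Young's inequality and $L_1\le L^{1-c}$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
The first assertion is Lemma \ref{spread}. For the second, we need an upper bound for $\Theta$ to match Lemma \ref{energy}. Fix $0<\varepsilon<(1-\omega)/2$. Let $R:=L^{1-\varepsilon}$ if $a+2b\le2$, and $R:=L^{\omega+\varepsilon}$ otherwise. In both cases
\begin{equation}\label{Rch}
r/R\la L^{-\varepsilon},\qquad R\le L^{1-\varepsilon},\qquad R^{b+a/2-1}L^{1-a/2}\le L^{1-\omega+2\varepsilon}.
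\end{equation}
As $\ell$ is strictly increasing, we may regard $\Theta$ as a function $\Theta[L]$ of $L$.

{\bf Claim.} If $T$ is large and $\Theta[2R]\le\frac12\Theta[L]$, then
\begin{equation}\label{claim}
\Theta[L]\le L^{1-\omega+3\varepsilon}\,\big(h(T)/L\big)^{1-a/2}.
\end{equation}

Put $\xi:=\ell^{-a/2}\one_{\{\ell\ge2R\}}$, so that $\Theta/2\le\int\xi^2\le\Theta$. If $\ell\ge2R$, then Lemma \ref{barrier}(iii), applied on $[h+R,h+2R]$, gives $R^{-a/2}\ell^{-a/2}\la e$ on $[h-R,h-r]$. Therefore
\[
R^{1-a/2}\Theta\la\iint\xi\,\zeta_R(x-h)\,\bar\rho .
\]
By Lemmas \ref{test} and \ref{energy}, replacing $\bar\rho$ by $\rho$ changes this integral by at most
\[
C(ER^{1-a}\Theta)^{1/2}+CL^{1-a/2}\la(r/R)^{1/2}\,R^{1-a/2}\Theta .
\]
This is negligible by \eqref{Rch}. Moreover $\rho\le\beta S_0I$, and $K_I\ge cR^{-b}$ on $[0,3R]$. Since $\ell\ge h$, it follows that
\[
R^{1-a/2}\Theta\la\iint\xi\,\zeta_R(x-h)\,\rho\le CR^b\int_0^T\ell^{-a/2}h'\,dt\le CR^bh(T)^{1-a/2}.
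\]
The claim now follows from \eqref{Rch}.

The claim shows that $\Theta[L]\le\max\{2\Theta[2R],L^{1-\omega+3\varepsilon}\}$ for all large $L$. Since $R=o(L)$, induction over dyadic ranges of $L$ gives $\Theta[L]\le C_\varepsilon L^{1-\omega+3\varepsilon}$. Together with Lemma \ref{energy}, this proves
\begin{equation}\label{Theta}
\Theta=L^{1-\omega+o(1)}.
\end{equation}
Hence $dT/d\Theta=L^a=\Theta^{a/(1-\omega)+o(1)}$, and integration gives $T=L^{1+a-\omega+o(1)}$.

By \eqref{Theta}, the hypothesis of the claim holds for all large $T$. Then \eqref{claim} and \eqref{Theta} give $h(T)=L^{1+o(1)}$, because $\varepsilon$ is arbitrary. The same argument applies to $-g(T)$. \hfill$\Box$

\section{The exact spreading rate}

In this section $a+2b<2$, so that $b<1$ and $\omega=1-b>a/(a+2b)$. We keep the notation of Section 4 and put
\[
X=X(T):=\int_0^T\ell^{1-a-b}dt .
\]
The results of that section give
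\begin{equation}\label{known}
T=L^{a+b+o(1)},\qquad X=L^{1+o(1)},\qquad E+r\Theta\la L .
\end{equation}
Our aim is to prove that $h(T)=\Phi X+o(L+X)$. Fix $\omega_1$ with $a/(a+2b)<\omega_1<1-b$, and let $R_0:=L^{\omega_1}$. We treat separately the infectives at distances greater and smaller than $R_0$ from the front.

\subsection{The flux from the interior}

\begin{lemma}\label{limit}
Consider time windows $[t,t+\tau]\subset[0,T]$ with $\ell=\ell(t)\ge L^{1-b/2}$ and $\tau=\ell^a\ln L$. Let $x_m$ be the midpoint of $\Omega(t)$, and let $H:=\ell/2$. Then, as $T\to\infty$, the measures
\[
\nu(dy):=\frac{H^a}{\kappa d_S\lambda_S}\Big[\frac1\tau\int_t^{t+\tau}\bar\rho(t',x_m+Hy)\,dt'\Big]dy
\]
converge weakly to the measure $\nu_*$ in \eqref{riesz}, uniformly over such windows.
\end{lemma}
\begin{proof}
By \eqref{disp}, the fronts move by $o(\ell)$ during the window. By \eqref{pairb}, the masses of the measures $\nu$ are bounded. Let $U(y)$ be the average of $1-\bar s(t',x_m+Hy)/\kappa$ over the window. Along any sequence of windows with $T\to\infty$, we may extract weak limits of $\nu$ and $U$, which we denote by the same letters. Then $\nu$ is supported in $[-1,1]$, and $U=1$ a.e.\ in $(-1,1)$. By Lemma \ref{barrier}(ii), $0\le U\le C(1+|y|)^{-(1-a)/2}$.

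Test \eqref{sbar} over the window with $\varphi((x-x_m)/H)$, where $\varphi\in C_c^\infty(\R)$, and divide by $\tau H^{1-a}$. The terms containing $\bar s_t$ and $j$ are $O(1/\ln L)$. Moreover
\[
-H^a\cL_S[\varphi(\cdot/H)](Hy)\to d_S\lambda_S\,\mathcal A\varphi(y)\quad\text{in }L^1(dy),
\]
since the left side converges pointwise and is dominated by $C(1+|y|)^{-1-a}$. Hence $\mathcal AU=\nu$ in the sense of distributions.

Any mollification of $U-\mathcal G*\nu$ is annihilated by $\mathcal A$ and tends to zero at infinity, so it vanishes by the maximum principle. Thus $\mathcal G*\nu=1$ a.e.\ in $(-1,1)$. By lower semicontinuity, $\mathcal G*\nu\le1$ everywhere on $[-1,1]$. So $\nu$ has finite energy, and the energy of $\nu-\nu_*$ is
\[
\int(\mathcal G*\nu-1)\,d\nu-\int(\mathcal G*\nu-1)\,d\nu_*\le0 .
\]
It follows that $\nu=\nu_*$.
\end{proof}

\begin{lemma}\label{bulk}
Let $R=R_0$ or $R=R_0\ln L$, and let $\Psi_R(z):=\max\{R,|z|\}^{-b}\zeta_L(z)$. Then
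\[
\frac{\mu\lambda_I}b\iint\Psi_R(x-h)\,I=\Phi X+o(L+X).
\]
\end{lemma}
\begin{proof}
Write $\Psi$ for $\Psi_R(x-h)$.

{\bf Step 1.} \emph{The integral of $\Psi\bar\rho$.} Choose $\theta\in(0,a/2)$ with $1+\theta-a-b>0$. By \eqref{pairb}, for $0<\epsilon\le1$,
\begin{equation}\label{ui}
\int_{h-\epsilon\ell}^h(h-x)^{-b}\bar\rho\,dx\le C\epsilon^{1+\theta-a-b}\,\ell^{1-a-b}.
\end{equation}
By \eqref{known} and \eqref{ui}, the times at which $\ell<L^{1-b/2}$ contribute $o(L)$ both to $X$ and to $\iint\Psi\bar\rho$. Divide the remaining times into consecutive windows as in Lemma \ref{limit}. An incomplete last window contributes $O(L^{1-b}\ln L)$.

On a complete window we apply Lemma \ref{limit} away from the right front, use \eqref{ui} near it, and let $\epsilon\to0$. This shows that the time average of $\int\Psi\bar\rho\,dx$ is $1+o(1)$ times
\[
\kappa d_S\lambda_SH^{1-a-b}\int(1-y)^{-b}\,d\nu_*=\frac{\gamma b}{\mu\lambda_I}\,\Phi\,\ell^{1-a-b}.
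\]
Here we used $\int_{-1}^1(1-y)^{-b-a/2}(1+y)^{-a/2}dy=2^{1-a-b}\,\mathrm B(1-\frac a2,1-\frac a2-b)$. Summing over the windows,
\[
\iint\Psi\bar\rho=\frac{\gamma b}{\mu\lambda_I}\Phi X+o(L+X).
\]

{\bf Step 2.} \emph{From $\bar\rho$ to $\rho$.} By Lemma \ref{kernel}(iv), $\cE_S(\Psi_R)\la R^{1-a-2b}+L^{1-a-2b}$. Since $R^{a+2b}\ge L^a$, \eqref{known} gives
\[
T\,\cE_S(\Psi_R)\la RL^b+L^{1-b}\le L^{1-c}.
\]
Lemma \ref{test}, with $\xi\equiv1$, now shows that $\iint\Psi(\rho-\bar\rho)=o(L)$.

{\bf Step 3.} \emph{From $\rho$ to $\gamma I$.} Splitting the integral which defines $\cL_I\Psi_R(z)$ at jumps of size $(R+|z|)/2$, and using $b<1$, we find that $|\cL_I\Psi_R(z)|\le C(R+|z|)^{-2b}$. So $|\cL_I\Psi|\le CR^{-b}\Psi$ on $\Omega(t)$. By \eqref{eqs} and integration by parts,
\[
\Big|\iint\Psi(\rho-\gamma I)\Big|\le CL^{1-b}+CR^{-b}L+CR^{-b}\iint\Psi I .
\]
The lemma follows from the three steps.
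\end{proof}

\subsection{The flux from the boundary layer}

\begin{lemma}\label{edge}
$\displaystyle\int_0^T\!\!\int_{h-R_0}^hK_I(h-x)\,I\,dx\,dt=o(L+X)$.
\end{lemma}
\begin{proof}
Write $R=R_0$, $z=x-h$ and $\psi=\zeta_R(z)$.

{\bf Step 1.} \emph{A local inequality.} By convexity, $s_+\cL_Ss\le\frac12\cL_S(s_+^2)$. Since $s_+\rho\ge s\rho$, \eqref{eqs} and \eqref{srho} give
\[
\partial_t\big(\tfrac12s_+^2+S_cI\big)+S_c\,q\le\tfrac12\cL_S(s_+^2)+S_c\,\cL_II .
\]
We multiply by $\psi$ and integrate. On $\Omega(t)$ we have $\psi_t\le0$. For $0\le y\le R$ we have $K_I(y)-K_I(y+2R)\ge cK_I(y)$, and so $\int\psi q\,dx\ge c\int_{h-R}^hK_I(h-x)I\,dx$. Hence the integral in the lemma is at most a constant times
\begin{equation}\label{three}
R+\iint I\,|\cL_I\psi|+\iint s_+^2\,\big(|\cL_S\psi|+|\psi_t|\big).
\end{equation}
Note that $|\cL_I\psi|\le CR(R+|z|)^{-1-b}$ and $|\cL_S\psi|\le CR(R+|z|)^{-1-a}$.

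{\bf Step 2.} \emph{The term with $I$.} Let $R':=R\ln L$. Considering $|z|\le R'/2$ and $|z|>R'/2$ separately, we see that on $\Omega(t)$,
\[
R(R+|z|)^{-1-b}\le C\big[\Psi_R(z)-\Psi_{R'}(z)\big]+\frac C{\ln L}\Psi_R(z).
\]
By Lemma \ref{bulk}, the second term in \eqref{three} is $o(L+X)$.

{\bf Step 3.} \emph{A pointwise bound for $s$.} For a small $\varepsilon>0$ put
\[
R_*:=rL^\varepsilon,\qquad\tau:=R_*^a(\ln L)^2,\qquad \bar E(t):=\frac1\tau\int_{(t-2\tau)_+}^t\cE_S(w)\,dt' .
\]
By \eqref{disp}, in time $2\tau$ the fronts move by at most $3r^{1-a}\tau$, which is less than $R_*$. By Fubini's theorem,
\begin{equation}\label{Ebar}
\int_0^T\bar E\,dt\le2E,\qquad\int_0^Th'\bar E\,dt\le 3r^{1-a}E .
\end{equation}
We claim that
\begin{equation}\label{point}
s_+^2\la\min\Big\{1,\Big(\frac{R_*+|z|}\ell\Big)^a\Big\}+R_*^{a-1}\bar E(t).
\end{equation}
Since $s\le\kappa$, we may assume $\ell\ge2R_*$. Then $t\ge2\tau$ and $\ell(t-2\tau)\ge\ell/2$. For $\tau'\in[\tau,2\tau]$, the inequality $s_t\le\cL_Ss$ gives
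\[
s(t)\le P_{\tau'}*\bar s(t-\tau')-P_{\tau'}*w(t-\tau').
\]
By \eqref{pairb} and the moment bound in Lemma \ref{kernel}(iii), the first term is $\la[(R_*+|z|)/\ell]^{a/2}$. By the other bound there, the second term is at most $L^{-1}+C[R_*^{a-1}\cE_S(w(t-\tau'))]^{1/2}$. Squaring and averaging over $\tau'$ proves \eqref{point}.

{\bf Step 4.} From \eqref{point}, \eqref{Ebar} and \eqref{known} we obtain
\begin{align*}
\iint s_+^2|\cL_S\psi|&\la R^{1-a}R_*^a\,\Theta+(R/R_*)^{1-a}E\la(R/r)^{1-a}L^{1+a\varepsilon},\\
\iint s_+^2|\psi_t|&\la R_*^aL^{1-a}+(r/R_*)^{1-a}E\la L^{1-a(b-\varepsilon)}+L^{1-(1-a)\varepsilon}.
\end{align*}
Since $R/r\le L^{\omega_1-(1-b)}$, both right sides are at most $L^{1-c}$ when $\varepsilon$ is small. So the last term in \eqref{three} is $o(L)$.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}
We have $K_I(z)=(\lambda_I/b+o(1))\Psi_{R_0}(z)$ uniformly for $R_0\le z\le L$, and $\Psi_{R_0}\le CK_I$ on $[0,R_0]$. Lemmas \ref{bulk} and \ref{edge} therefore give
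\[
h(T)-h_0=\mu\iint K_I(h-x)\,I=\Phi X+o(L+X).
\]
By symmetry, the same formula holds for $-g(T)$. Adding the two, we find that $L/X\to2\Phi$, and hence that $h(T)/L\to1/2$ and $-g(T)/L\to1/2$. Finally,
\[
\frac{dX}{dT}=L^{1-a-b}=(1+o(1))\,(2\Phi X)^{1-a-b}.
\]
Integration gives $(2\Phi X)^{a+b}=(1+o(1))\,2(a+b)\Phi\,T$, and the theorem follows. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{BV} C. Bucur and E. Valdinoci, \emph{Nonlocal Diffusion and Applications}, Springer, 2016.

\bibitem{CDNZ} H. Cao, Y. Du, W. Ni and X. Zhang, Precise spreading rates for the radial nonlocal Fisher--KPP free boundary problem, arXiv:2612.44743.

\bibitem{CDLL} J.-F. Cao, Y. Du, F. Li and W.-T. Li, The dynamics of a Fisher-KPP nonlocal diffusion model with free boundaries, \emph{J. Funct. Anal.} 277 (2019), 2772--2814.

\bibitem{CQW} C. Cort\'azar, F. Quir\'os and N. Wolanski, A nonlocal diffusion problem with a sharp free boundary, \emph{Interfaces Free Bound.} 21 (2019), 441--462.

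\bibitem{DV} M. D. Donsker and S. R. S. Varadhan, On a variational formula for the principal eigenvalue for operators with maximum principle, \emph{Proc. Nat. Acad. Sci. USA} 72 (1975), 780--783.

\bibitem{DLZ} Y. Du, F. Li and M. Zhou, Semi-wave and spreading speed of the nonlocal Fisher-KPP equation with free boundaries, \emph{J. Math. Pures Appl.} 154 (2021), 30--66.

\bibitem{DN} Y. Du and W. Ni, Semi-wave, traveling wave and spreading speed for monostable cooperative systems with nonlocal diffusion and free boundaries, arXiv:2010.01244.

\bibitem{DNrate} Y. Du and W. Ni, Rate of propagation for the Fisher-KPP equation with nonlocal diffusion and free boundaries, \emph{J. Eur. Math. Soc.}, doi:10.4171/JEMS/1392.

\bibitem{DNexact} Y. Du and W. Ni, Exact rate of accelerated propagation in the Fisher-KPP equation with nonlocal diffusion and free boundaries, \emph{Math. Ann.} 389 (2024), 2931--2958.

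\bibitem{DNS} Y. Du, W. Ni and L. Shi, Long-time dynamics of a competition model with nonlocal diffusion and free boundaries: chances of successful invasion, arXiv:2403.19134.

\bibitem{DNW} Y. Du, W. Ni and R. Wang, Rate of accelerated expansion of the epidemic region in a nonlocal epidemic model with free boundaries, arXiv:2303.03662.

\bibitem{DWZ} Y. Du, M. Wang and M. Zhao, Two species nonlocal diffusion systems with free boundaries, arXiv:1907.04542.

\bibitem{Gi} L. Girardin, Non-cooperative Fisher--KPP systems: traveling waves and long-time behavior, \emph{Nonlinearity} 31 (2018), 108--164.

\bibitem{Ha} K. P. Hadeler, Stefan problem, traveling fronts, and epidemic spread, \emph{Discrete Contin. Dyn. Syst. Ser. B} 21 (2016), 417--436.

\bibitem{Hu} V. Hutson, A theorem on average Liapunov functions, \emph{Monatsh. Math.} 98 (1984), 267--275.

\bibitem{KM} W. O. Kermack and A. G. McKendrick, A contribution to the mathematical theory of epidemics, \emph{Proc. Roy. Soc. London Ser. A} 115 (1927), 700--721.

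\bibitem{KLZ} K. I. Kim, Z. Lin and Q. Zhang, An SIR epidemic model with free boundary, \emph{Nonlinear Anal. Real World Appl.} 14 (2013), 1992--2001.

\bibitem{La} N. S. Landkof, \emph{Foundations of Modern Potential Theory}, Springer, 1972.

\bibitem{LLW} L. Li, X. Li and M. Wang, On monostable cooperative system with nonlocal diffusion and free boundaries, arXiv:2111.03860.

\bibitem{LW} L. Li and M. Wang, Dynamics for nonlocal diffusion problems with a free boundary and a fixed boundary, arXiv:2105.13056.

\bibitem{ZLC} M. Zhao, W.-T. Li and J.-F. Cao, Dynamics for an SIR epidemic model with nonlocal diffusion and free boundaries, \emph{Acta Math. Sci.} 41 (2021), 1081--1106.

\end{thebibliography}

\end{document}
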